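\documentclass[10pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\Pf}{\noindent{\em Proof.} }
\newcommand{\EPf}{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\medbreak\par}
\newcommand{\Svar}{\operatorname{Svar}}
\newcommand{\Ker}{\operatorname{Kern}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Herm}{\mathrm{Herm}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Asym}{\mathrm{Asym}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\A}{\mathbb A}
\newcommand{\B}{\mathbb B}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathbb O}
\newcommand{\g}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
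\newcommand{\fq}{\mathfrak q}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fs}{\mathfrak s}
\newcommand{\e}{\mathfrak e}
\newcommand{\ff}{\mathfrak f}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\sP}{\mathfrak{sp}}
\newcommand{\oP}{\mathsf P}
\newcommand{\oQ}{\mathsf Q}
\newcommand{\oC}{\mathsf C}
\newcommand{\oN}{\mathsf N}
\newcommand{\oE}{\mathsf E}
\newcommand{\msk}{\medskip}
\newcommand{\ssk}{\smallskip}
\newcommand{\nin}{\noindent}

\title{Homotopes of Simple Jordan Pairs\\ Classification and Contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small
\nin{\bf Abstract.}
Bertram and Bieliavsky classified the homotopes of symmetric spaces coming from real Jordan pairs of matrices. We extend their theorem to {\em all} simple Jordan pairs over a ring containing $\frac16$, exceptional ones included, with no finiteness condition. We also settle their conjecture on structural endomorphisms; for skew-symmetric matrices, both the conjecture and the original list need an additional family. For every simple finite-dimensional real pair we show that isomorphic Jordan homotopes are conjugate, and we determine the contractions of a homotope. For the six exceptional real pairs we list all homotopes and all contractions.

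\msk
\nin{\bf Subject classification.} 17C37, 17C10, 17C40, 17B60, 53C35.

\msk
\nin{\bf Key words.} homotope, structure variety, structural transformation, inner ideal, subquotient, associative pair, exceptional symmetric space, contraction.}

\section*{Introduction}

Let $V=(V^+,V^-)$ be a Jordan pair, with products $T$ and quadratic operators $Q(x)=\frac12T(x,\cdot,x)$. A {\em homotopy} of $V$ is a point of the {\em structure variety}
\begin{equation}
\Svar(V^+)=\{\alpha:V^+\to V^-\mbox{ linear}\mid Q(\alpha x)=\alpha Q(x)\alpha\mbox{ for all }x\in V^+\}.
\end{equation}
It defines a Jordan triple system and a Lie triple system on $V^+$,
\begin{equation}
T_\alpha(x,y,z)=T(x,\alpha y,z),\qquad R_\alpha(x,y)z=T_\alpha(x,y,z)-T_\alpha(y,x,z),
\end{equation}
called {\em homotopes}, or {\em isotopes} if $\alpha$ is invertible. In this way the structure variety parametrizes a family of symmetric spaces (\cite{Be,BB1}).

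The main theorem of Bertram and Bieliavsky (\cite{BB}, Theorem 3.1) parametrizes $\Svar(V^+)$ for the simple finite-dimensional real pairs of matrix type. They leave the exceptional pairs aside, and they raise the problem of allowing other fields and of replacing finite dimension by chain conditions. They also conjecture a list of the structural endomorphisms of matrix pairs. We obtain three kinds of results:
\begin{enumerate}
\item A {\em classification theorem} for arbitrary simple Jordan pairs (Theorem \ref{Main}). A homotopy either extends to the enveloping associative pair, or is given by a Hermitian form on a point space or by a similitude of a quadratic form, or is an involution of an exceptional pair. No chain condition is required. If one holds, the associative homotopies are given by explicit matrix formulas.
\item The list of {\em structural endomorphisms} of the matrix pairs (Theorem \ref{Endo}). The conjecture of \cite{BB} is true for rectangular matrices and has to be amended in the other cases. In particular, a family built from the Hodge star is missing for $\Asym(n)$, $n\ge4$, both in the conjecture and in \cite{BB}, Theorem 3.1.
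\item Results on {\em isomorphisms and contractions} for all simple finite-dimensional real pairs. The triple system $T_\alpha$ determines the orbit of $\alpha$ under the structure group (Theorem \ref{Rigid}), and the orbits in its closure are read off from the faces of a polytope (Theorem \ref{Contr}). For the exceptional pairs we work this out completely (Theorem \ref{Exc}).
\end{enumerate}

As in \cite{BB}, the starting point is the theory of inner ideals of Loos and Neher \cite{LN}: a homotopy is an involution of the subquotient defined by its image. Outside the Artinian case one has neither a list of inner ideals nor complements. Our substitute is that the image of a structural transformation, unless it is a point space, is the symmetric part of an {\em associative} subquotient (Lemma \ref{Subq}). The solution of Herstein's Lie map conjectures \cite{BBCM,BCM} then applies. We use as known Zelmanov's list of simple pairs, the inner ideals of the exceptional pairs, and Berger's list of real symmetric pairs.

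There are two limits to these results. The involutions of exceptional pairs are enumerated only over $\R$ and $\C$, where they are due to Neher \cite{Ne81}. And Theorem \ref{Rigid} concerns $T_\alpha$; non-conjugate homotopies may have isomorphic $R_\alpha$, as happens already in dimension one.

\ssk
Chapter 1 fixes the terminology and treats point spaces and quadrics. Chapter 2 proves the extension theorem, and Chapter 3 deduces the classification. Chapters 4 and 5 deal with real pairs.

\ssk
{\bf Notation.} The base ring $\K$ is commutative and contains $\frac16$. Associative rings need not be unital, and a product of subsets stands for its additive span. The opposite pair $(V^-,V^+)$ is written $V^\op$.

\section{Subquotients of simple Jordan pairs}

\subsection{Structural transformations}

A {\em structural transformation} $(g,h):V\to W$ consists of linear maps $g:V^+\to W^+$ and $h:W^-\to V^-$ with $Q(gx)=gQ(x)h$ and $Q(hy)=hQ(y)g$. Homotopies are the case $W=V^\op$, $g=h$. An {\em inner ideal} is a submodule $I\subset V^-$ with $Q(I)V^+\subset I$. Its {\em kernel} is $\Ker I=\{x\in V^+\mid Q(I)x=0\}$, and its {\em subquotient} is the Jordan pair $S_I=(V^+/\Ker I,\,I)$. The same definitions apply with the signs exchanged.

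\begin{lemma}[Loos--Neher]\label{Fact}
Let $V,W$ be non-degenerate. Structural transformations $(g,h):V\to W$ with $\im h=I$ and $\im g=I'$ correspond bijectively to isomorphisms $S_I\to S_{I'}$. In particular, homotopies with image $I$ correspond to involutions of $S_I$.
\end{lemma}

\Pf The images are inner ideals, and $\ker g=\Ker I$, $\ker h=\Ker I'$ (\cite{LN}, Lemma 1.6). So $g,h$ induce bijections $\bar g,\bar h$, and the two defining identities say exactly that $(\bar g,\bar h^{-1})$ is an isomorphism. \EPf

\subsection{The simple pairs}\label{Simple}

Let $\A=(\A^+,\A^-)$ be an associative pair. By an {\em involution} $*$ of $\A$ we mean linear maps $\A^\pm\to\A^\pm$ of square one with $(xyz)^*=z^*y^*x^*$. The fixed elements form a Jordan pair $H(\A)$ with $Q(x)y=xyx$.

A $*$-simple pair is either simple or {\em of exchange type}, that is, the sum of a simple pair $\A_0$ and a copy of $\A_0$ with reversed products. In the second case $H(\A)$ is $\A_0$ viewed as a Jordan pair. The standard imbedding writes a simple pair as $(R_1,R_{-1})$, for a simple graded ring $R=R_{-1}\oplus R_0\oplus R_1$ generated by it, and involutions extend to $R$. It follows that a $*$-simple pair satisfies
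\begin{equation}\label{gen}
\A^\pm X\A^\pm=\A^\pm\quad\mbox{for every non-zero $*$-stable subgroup }X\subset\A^\mp .
\end{equation}

By Zelmanov's theorem \cite{Z}, every simple Jordan pair is one of the following.
\begin{description}
\item[I.] $H(\A)$, with $\A$ a $*$-simple associative pair. Here $F$ denotes the field of $*$-fixed elements of the centroid of $\A$.
\item[II.] A {\em spin factor} $(E,E)$, with $Q(x)y=b(x,y)x-q(x)y$. Here $q$ is a non-degenerate quadratic form over a field $F$, $b(x,x)=2q(x)$, and $3\le\dim E\le\infty$.
\item[III.] An {\em exceptional} pair over a field $F$: a bi-Cayley pair (dimension $16$) or an Albert pair (dimension $27$).
\end{description}
All of them are non-degenerate.

\subsection{Point spaces and quadric ideals}

\begin{dfn}
An inner ideal $I\subset V^-$ is a {\em point space} if $Q(a)V^+=Fa$ for all $a\in I$. It is a {\em quadric ideal} if $S_I$ is a spin factor over $F$.
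\end{dfn}

A proper inner ideal of a spin factor contains no invertible element, so it is a point space. A proper inner ideal of an exceptional pair is a point space or a quadric ideal, the latter of dimension $8$ in the bi-Cayley case and $10$ in the Albert case (\cite{McC,Ne91}).

For a point space, write $Q(a)x=(x|a)\,a$. Expanding $Q(a+tc)x$ in $t$ shows that $(x|a)$ is $F$-bilinear. Applying the inner derivation defined by $(x,a)$ to the identity $Q(c)z=(z|c)c$, for $c\in I$, gives $(T(x,a,z)|c)=(z|T(a,x,c))$. With $z=x$ we obtain
\begin{equation}\label{point}
Q(a)x=(x|a)a,\qquad Q(x)a\equiv(x|a)x \pmod{\Ker I}.
\end{equation}
For a quadric ideal there are a non-degenerate form $q$ on $I$ and an $F$-linear surjection $p:V^+\to I$, with kernel $\Ker I$, such that
\begin{equation}\label{quadric}
Q(a)x=b(a,px)a-q(a)px,\qquad p\,Q(x)a=b(px,a)px-q(px)a .
\end{equation}

\begin{lemma}\label{PQ}
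Below, $\rho$ runs over the $\K$-automorphisms of $F$ with $\rho^2=1$.
\begin{description}
\item[(P)] The homotopies with image contained in a point space $I$ are the $\rho$-semilinear maps $\alpha:V^+\to I$ with $(y|\alpha x)=(x|\alpha y)^\rho$.
\item[(Q)] The homotopies with image a quadric ideal $I$ are the maps $\alpha=\varphi\circ p$, where $\varphi:I\to I$ is $\rho$-semilinear, $b(\varphi a,c)=b(a,\varphi c)^\rho$, and $\varphi^2\in F^\times$.
\end{description}
\end{lemma}

\Pf In both cases a non-zero subquotient has centroid $F$, so its involutions are semilinear. For (P), the stated condition forces $\alpha(\Ker I)=0$, and by (\ref{point}) the homotopy identity becomes $(y|\alpha x)\alpha x=(x|\alpha y)^\rho\alpha x$.

Part (Q) is Rivilis' computation (see \cite{BB}, Section 3.7). By (\ref{quadric}) the identity reads
$$\big(q(a)^\rho\varphi^2-q(\varphi a)\big)c=\big(b(a,\varphi c)^\rho-b(\varphi a,c)\big)\varphi a .$$
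For anisotropic $a$, some $\varphi^2-\lambda_a$ therefore has image in $F\varphi a$. Take two independent such vectors. Their scalars agree since $\dim I\ge3$, so $\varphi^2$ is a scalar. Both sides of the identity then vanish. The converse is immediate. \EPf

\section{Extension: local algebras and associative subquotients}

In this chapter $\A$ is $*$-simple, $V=H(\A)$, and $t(u)=u+u^*$. We use two results of Herstein \cite{He}, valid when $2$ is invertible. The symmetric elements of a $*$-simple ring form a non-zero simple Jordan ring, and a commutative Lie ideal of a semiprime ring is central. For the inheritance of simplicity by Jordan local algebras and subquotients, compare \cite{AC}.

\subsection{Local algebras}

Fix $0\ne a\in V^-$, and give $\A^+$ the product $x\cdot z=xaz$. The {\em local algebra} is $\A_a=\A^+/\{x\mid axa=0\}$. It is $*$-simple by (\ref{gen}). Hence $H(\A_a)\ne0$, that is, $aV^+a\ne0$. We call $a$ {\em non-commutative} if $axaza\ne azaxa$ for some $x,z\in V^+$.

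\begin{lemma}\label{Local}
\begin{description}
\item[(1)] $V^+\cdot\A^+=\A^+=\A^+\cdot V^+$.
\item[(2)] $V^+$ is spanned by the elements $xax$ with $x\in V^+$.
\item[(3)] If $a$ is non-commutative, then $V^+$ generates the ring $(\A^+,\cdot)$, and $V$ generates the pair $\A$. Otherwise $Q(a)V^+=Fa$.
\end{description}
\end{lemma}

\Pf (1) Choose $s\in V^+$ with $asa\ne0$. By (\ref{gen}) the elements $r\cdot s\cdot u$ span $\A^+$, and $r\cdot s\cdot u=t(r\cdot s)\cdot u-s\cdot r^*\cdot u$. This gives the first equality; apply $*$ for the second.

In the rest of the proof we compute in $(\A^+,\cdot)$, omit the dots in formulas, and put $x\circ z=xz+zx$.

(2) The span $U$ of the squares contains $x\circ z$ and $xzx$ for $x,z\in V^+$. For $u\in\A^+$,
$$t(x^2u)=x\circ t(xu)-x\,t(u)\,x\in U,\qquad t(zx^2u)=z\circ t(x^2u)-t(x^2uz)\in U .$$
By (1), $\A^+$ is spanned by products $zsu$ with $z,s\in V^+$. Such a product depends only on the class of $s$ in $H(\A_a)$, and this simple Jordan ring is spanned by squares. So $V^+=t(\A^+)\subset U$.

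(3) The subring $C$ generated by $V^+$ is a Lie ideal, since $[x,r]=t(xr)-t(r)x$. For $x,z\in V^+$ it therefore contains $[x,z]r=[x,zr]-z[x,r]$, and then also $u[x,z]r$. If $a$ is non-commutative, (\ref{gen}) gives $C=\A^+$. Part (1) with the signs exchanged gives $\A^-=V^-\A^+V^-$, so $V$ generates $\A$.

Otherwise the image of $C$ in $\A_a$ is a commutative Lie ideal, hence central. Thus $\A_a$ has a unit $e$, and $H(\A_a)$ is the symmetric part of its centre. Returning to the products of $\A$, we have $aea=a$ by semiprimeness. The map $x\mapsto axae$ identifies $\A_a$ with the corner of the standard imbedding at the idempotent $ae$. The centre of this corner is the centroid, so $H(\A_a)=Fe$ and $aV^+a=Fa$. \EPf

\subsection{Associative subquotients}

\begin{lemma}\label{Subq}
Let $(g,h)$ be structural from $V$ to $W=V$ or $V^\op$, and assume that $I=\im h$ is not a point space. Put
$$P=I\A^+I,\qquad N=\{x\in\A^+\mid IxI=0\},\qquad \A_I=(\A^+/N,\,P).$$
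Then $\A_I$ is a $*$-simple associative pair, simple if and only if $\A$ is, and $S_I=H(\A_I)$.
\end{lemma}

\Pf We first show $t(P)\subset I$. For $a,c\in I$ let $M=\{r\in\A^+\mid t(arc)\in I\}$. This group contains $V^+$. For $x\in V^+$ and $r\in M$, the identity
$$T\big(a,x,t(arc)\big)=t\big(a(xar)c\big)+a\,t(rcx)\,a$$
shows that $xar\in M$. Hence $M=\A^+$ if $a$ is non-commutative, by Lemma \ref{Local}(3). By the same lemma, $I$ contains a non-commutative element $a_0$. Commutativity is a cubic condition, and the prime field has at least five elements. So for any $a\in I$, some $a+ma_0$ with $m$ an integer is non-commutative. Thus the non-commutative elements span $I$, and $t(P)\subset I$.

Next choose $x$ with $gx\ne0$. By Lemma \ref{Local}(2), $W^-$ is spanned by the elements $Q(y)gx$. So $I$ is spanned by the elements $hQ(y)gx=(hy)x(hy)$, which lie in $P$. Therefore $H(P)=I$.

The products of $\A$ pass to $\A_I$. Let $(X^+,X^-)$ be a non-zero $*$-ideal of $\A_I$. Then $X^-\ne0$, because $PxP\supset IxI\neq0$ for $x\notin N$. By (\ref{gen}), $X^+=\A^+/N$, and then $X^-\supset P\A^+P=P$. If $\A$ is simple, this argument applies to all ideals. If $\A$ is of exchange type, its decomposition passes to $\A_I$.

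Finally, $H(\A_I)=(V^+/(V^+\cap N),\,I)$ is non-degenerate, so in this pair the kernel of $I$ is zero. This means $V^+\cap N=\Ker I$. \EPf

\subsection{Isomorphisms}

We need two classical facts from the geometry of matrices of Hua and Chow, and include short proofs. If $\rho$ is an automorphism of a division ring $D$, then $X^\rho$ is obtained by applying $\rho$ to the entries of $X$. If $\rho$ is an anti-automorphism, we also transpose. All such maps are taken $\K$-linear.

We identify $\Asym(n,F)$ with $\Lambda^2F^n$. For $n\ge4$ its maximal point spaces form {\em two families}: the spaces $u\wedge F^n$, and the spaces $\Lambda^2U$ with $\dim U=3$.

\begin{lemma}\label{Matrix}
\begin{description}
\item[(1)] An isomorphism $f$ of Jordan pairs of rectangular matrices over $D$ has the form $f^+(X)=AX^\rho B$, with $\rho$ an automorphism or an anti-automorphism.
\item[(2)] An $F$-linear automorphism $f$ of $\Asym(n,F)$, $n\ge4$, has the form $f^+(X)=\lambda AXA^t$, unless $n=4$ and $f$ exchanges the two families.
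\end{description}
\end{lemma}

\Pf (1) Matrices of rank one are those generating minimal inner ideals, so they are preserved. We may thus assume that $f$ fixes the idempotent $(E_{11},E_{11})$. Its Peirce $1$-space is the sum of a space $X_r$ of rows and a space $X_c$ of columns, and the elements of rank at most one in it form $X_r\cup X_c$. So $f^+$ preserves or exchanges these two groups. After transposing the target and replacing $D$ by $D^\op$ there if necessary, it preserves them.

Write $f^+(dE_{11})=d^\rho E_{11}$. The operator $T(dE_{11},E_{11},\cdot)$ is left multiplication by $d$ on $X_r$ and right multiplication on $X_c$. If one of these spaces is non-zero, it follows that $\rho$ is multiplicative and that $f^+$ is $\rho$-semilinear on both. The Peirce $0$-space is spanned by $T(X_c,E_{11},X_r)=X_cX_r$, whence the formula. If both spaces vanish, use Hua's theorem that a Jordan automorphism of $D$ is an automorphism or an anti-automorphism.

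(2) For $n\ge5$ the two families have different dimensions. If they are preserved, then $f^+(e_i\wedge F^n)=u_i\wedge F^n$, so $f^+(e_i\wedge e_j)=c_{ij}\,u_i\wedge u_j$ with $c_{ij}=c_{ji}$. The $u_i$ form a basis, and this holds for any choice of the basis $(e_i)$. We may therefore scale the $u_i$ so that $(\sum e_i)\wedge F^n$ is mapped to $(\sum u_i)\wedge F^n$. Then $c_{ij}$ is independent of $i$, hence constant. \EPf

The next ingredient is the {\em Lie map theorem} (\cite{BBCM}; \cite{BCM}, Chapter 6), in the following special case.

\ssk\nin
{\sl Let $R,R'$ be simple rings of characteristic $\ne2,3$, with $R'$ of infinite dimension over its centroid $Z$. Let $\fs\subset R$ and $\fs'\subset R'$ be non-central Lie ideals. Then every surjective Lie homomorphism $\fs\to\fs'/(\fs'\cap Z)$ is induced, modulo $Z$, by a homomorphism or the negative of an anti-homomorphism from the subring generated by $\fs$ to $R'+Z$. If $R,R'$ have involutions and $\fs,\fs'$ are instead non-central Lie ideals of the Lie rings of skew elements, it is induced by a homomorphism.}

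\ssk\nin
Passing from Jordan maps to Lie maps by the Tits--Kantor--Koecher construction is a known device (see \cite{BZ}). Extension theorems of the following type were proved by D'Amour \cite{DA} by other means.

\begin{lemma}\label{Iso}
Let $\A,\B$ be $*$-simple, both simple or both of exchange type. Assume that $H(\A)$ and $H(\B)$ contain non-commutative elements. Then an isomorphism $f:H(\A)\to H(\B)$ extends uniquely to a $*$-isomorphism $\A\to\B$, unless $H(\A)$ is a form of $\Asym(4)$ and $f$ exchanges the two families over the separable closure.
\end{lemma}

\Pf Uniqueness follows from Lemma \ref{Local}(3). Let $R,R'$ be the simple rings attached to $\A,\B$, or to $\A_0,\B_0$ in the exchange case.

Suppose that one of them, say $R'$, has infinite dimension over its centroid. Put $V=H(\A)$ and $\fs=V^+\oplus[V^+,V^-]\oplus V^-\subset R$, and define $\fs'$ likewise. In the exchange case $\fs$ is a Lie ideal of $R$. In the simple case it is a Lie ideal of the skew elements for the involution extending $-*$. Since $V$ generates $R$, the quotient of $\fs$ by its central elements is the Tits--Kantor--Koecher algebra of $V$. Hence $f$ induces a surjection $\fs\to\fs'/(\fs'\cap Z)$.

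Let $\psi$ be the map given by the Lie map theorem. Central terms disappear in commutators, so $\psi=f$ on all $[[x,y],z]=T(x,y,z)$. These span $V^\pm$ by Lemma \ref{Local}(2). In the exchange case, $f$ therefore preserves or reverses the products of $\A_0$, which is the claim. In the simple case, generation by symmetric elements shows that $\psi$ maps $\A$ onto $\B$ and commutes with $*$. It is injective by simplicity.

Suppose now that both rings are finite-dimensional. Then the two Jordan pairs are central simple over their fields $F$, and we identify these fields through $f$. By uniqueness and Galois descent we may assume $F$ separably closed. The pairs are then $M(p,q)$ with $2\le p\le q$, or $\Sym(n)$ with $n\ge2$, or $\Asym(n)$ with $n\ge4$, in their usual envelopes. No two of these are isomorphic (\cite{Lo}, \S17). The first and the last are covered by Lemma \ref{Matrix}. For $\Sym(n)$ we may assume $f^+(1)=1$, so that $f^+$ is an automorphism of the Jordan algebra. It extends to $M(n,n)$ by \cite{JR} if $n\ge3$. For $n=2$ it extends because $M(2,2)$ is the Clifford algebra of the traceless symmetric matrices. \EPf

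\begin{prop}\label{Ext}
Let $(g,h)$ be structural from $V$ to $V$ or $V^\op$, with neither image a point space. Then $(g,h)$ extends to maps $\tilde g,\tilde h$ of the associative pairs which commute with $*$ and satisfy
$$\tilde g(x\,\tilde h(y)\,z)=\tilde g(x)\,y\,\tilde g(z),\qquad \tilde h(x\,\tilde g(y)\,z)=\tilde h(x)\,y\,\tilde h(z),$$
unless the subquotients are forms of $\Asym(4)$ and the induced isomorphism exchanges the two families. For a homotopy one has $\tilde g=\tilde h$.
\end{prop}

\Pf By Lemmas \ref{Fact} and \ref{Subq}, $(g,h)$ induces an isomorphism $H(\A_I)\to H(\A_{I'})$. Non-commutative elements of $I$ and $I'$ remain so in these pairs. Let $\Phi$ be the extension given by Lemma \ref{Iso}. Compose $\Phi^+$ and $(\Phi^-)^{-1}$ with the quotient maps and the inclusions to get $\tilde g$ and $\tilde h$. For a homotopy, $((\Phi^-)^{-1},(\Phi^+)^{-1})$ is a second extension of the same isomorphism, so it equals $\Phi$. \EPf

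\section{Classification}

\subsection{Structure varieties of simple Jordan pairs}

\begin{thm}\label{Main}
Let $V$ be any simple Jordan pair over $\K$. Then $\Svar(V^+)$ is the union of the families in the following table, where {\rm(P)} and {\rm(Q)} are the maps of Lemma \ref{PQ}.
\end{thm}

\nin
\begin{tabular}{lll}
$V$ & label & $\alpha$\\
\hline
$H(\A)$ & (A) & restrictions of linear maps $\tilde\alpha:\A^+\to\A^-$ commuting with $*$\\
 & & and satisfying $\tilde\alpha(x\,\tilde\alpha(y)\,z)=\tilde\alpha(x)\,y\,\tilde\alpha(z)$\\
 & (P), (Q) & with $\dim_FI=6$ in (Q)\\
spin factor & (P), (Q) & with $I=V^-$ in (Q)\\
exceptional & (P), (Q) & with $\dim_FI=8$ (bi-Cayley) or $10$ (Albert) in (Q)\\
 & (E) & the involutions of $V$
\end{tabular}

\msk
\Pf All the listed maps are homotopies. Conversely, let $\alpha$ be a homotopy with image $I$. If $V$ is a spin factor or exceptional, then $I$ is a point space, a quadric ideal or $V^-$, and Lemmas \ref{Fact} and \ref{PQ} apply.

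Let $V=H(\A)$. If $\alpha$ is not of type (P) or (A), then $S_I$ is a form of $\Asym(4)$, by Proposition \ref{Ext}. Its centroid is $F$, because $\A$ and $\A_I$ have the same unital local algebra at a non-zero $a\in I$. In $\Asym(4)$ we have
\begin{equation}\label{Hodge}
XYX=\tfrac12\operatorname{tr}(XY)\,X+\operatorname{Pf}(X)\,{\star Y},
\end{equation}
where $\star$ is the Hodge star. So $\Asym(4)$ is the spin factor of the Pfaffian, with $p=-\star$. Its forms are spin factors of dimension $6$, by Hilbert's Theorem 90 applied to the line spanned by the Pfaffian. Hence $\alpha$ is of type (Q). \EPf

\nin{\bf Remark.} By (\ref{Hodge}), $\star$ is a homotopy of $\Asym(4)$. Hence
$$\alpha(X)=A\,{\star}(A^tXA)\,A^t,\qquad A\in M(n,4;F)\mbox{ of rank }4,$$
is a homotopy of $\Asym(n,F)$. Its image is not a point space. It is not of the form $\lambda BXB^t$ either, since $\star(e_1\wedge F^4)=\Lambda^2\langle e_2,e_3,e_4\rangle$, so that it exchanges the two families of the subquotient. Thus (Q) cannot be omitted, and it has to be added to Theorem 3.1 of \cite{BB} for every $n\ge4$.

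\subsection{Matrices over division rings}

The Artinian pairs of class I are the pairs $M(p,q;D)$ and $\Herm^\varepsilon(n,D)=\{X\mid X^*=\varepsilon X\}$. Here $D$ is a division ring, in the second case with an involution, $X^*$ is the conjugate transpose, and $\varepsilon=\pm1$ (\cite{Lo}, \S12). Up to a change of bases, their inner ideals are blocks of matrices of the same kind, together with the subspaces of $u\wedge F^n$ in $\Asym(n,F)$ (\cite{McC,Ne91}).

\begin{cor}\label{Art}
The homotopies of $M(p,q;D)$ are the maps {\rm 1.a} and {\rm 1.b} below. Those of $\Herm^\varepsilon(n,D)$ are the maps {\rm 2}, together with {\rm(P)} and {\rm(Q)} as in Theorem \ref{Main}.
\end{cor}

\nin
\begin{tabular}{lll}
label & $\alpha(X)$ & parameter set\\
\hline
1.a & $A(XA)^\rho d$ & $A\in M(q,p;D)$, $\rho\in\Aut D$, $d=d^\rho\ne0$, $x^{\rho^2}=dxd^{-1}$\\
1.b & $AX^\rho B$ & $\rho$ an involution of $D$, $A^\rho=\eta A$, $B^\rho=\eta B$, $\eta=\pm1$\\
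2 & $AX^\rho cA^*$ & $A,\rho,d$ as in 1.a, $A^\rho d=cA^*$, $c=c^*\neq0$, $(x^*)^\rho c=c(x^\rho)^*$
\end{tabular}

\msk
\Pf By Lemmas \ref{Fact} and \ref{Matrix}(1), the structural transformations between rectangular pairs over $D$ are
\begin{equation}\label{rect}
g(X)=AX^\rho B,\qquad h(Y)=(BYA)^{\rho^{-1}}.
\end{equation}
Suppose that $(A,\rho,B)$ and $(A',\rho',B')$ define the same map $g\ne0$, with $\rho,\rho'$ both automorphisms or both anti-automorphisms. Evaluating on the matrices $xE_{ij}$ gives, for some $d\in D^\times$,
\begin{equation}\label{unique}
A'=Ad,\qquad B'=d^{-1}B,\qquad x^{\rho'}=d^{-1}x^\rho d .
\end{equation}

If $\rho$ is an automorphism, $g=h$ means $A^\rho X^{\rho^2}B^\rho=BXA$. By (\ref{unique}), this says $B=A^\rho d$, $A=d^{-1}B^\rho$ and $x^{\rho^2}=dxd^{-1}$. Given the other two, the middle equation is equivalent to $d^\rho=d$. This is 1.a.

If $\rho$ is an anti-automorphism, $g=h$ means $A^{\rho^{-1}}=Ad$, $B^{\rho^{-1}}=d^{-1}B$ and $x^{\rho^{-1}}=d^{-1}x^\rho d$. If $uAu^\rho\ne0$ for some row $u$, rescale by (\ref{unique}) so that $uAu^\rho=1$; applying $\rho^{-1}$ then gives $d=1$. Otherwise $A$ is a non-zero alternating sesquilinear form, so $D$ is commutative, $\rho$ is the identity and $d=-1$. This is 1.b.

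For $\Herm^\varepsilon(n,D)$, let $\alpha$ be of type (A) and not of type (P). Its extension is a homotopy of $M(n,n;D)$. Maps of type 1.b reverse products, and a map which both preserves and reverses them has no non-commutative element in its image. So the extension is of type 1.a. Finally, (\ref{unique}) shows that $AX^\rho B$ commutes with $*$ exactly when $B=cA^*$ with $c$ as stated. \EPf

\subsection{Structural endomorphisms}

The next theorem replaces the conjectural table of \cite{BB}, Section 3.5. We write $Y^\sharp=\operatorname{tr}(Y)1-Y$ for $Y\in\Herm(2,\HH)$, and $\widetilde\HH$ for the quaternions with an involution of orthogonal type.

\begin{thm}\label{Endo}
The first components $g$ of the structural endomorphisms $(g,h)$ of the following pairs are exactly the maps in the table. Here $A,B$ are arbitrary matrices of suitable size, $u,v\in F^n$ and $\lambda\in F$. In the second and third lines $\rho\in\Aut F$, and in the last three lines $\K=\R$.
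\end{thm}

\nin
\begin{tabular}{ll}
$V^+$ & $g(X)$\\
\hline
$M(p,q;D)$ & $AX^\rho B$, with $\rho$ an automorphism or an anti-automorphism\\
$\Sym(n,F)$ & $\lambda AX^\rho A^t$\\
$\Asym(n,F)$ & $\lambda AX^\rho A^t$,\quad $(AX^\rho u)\wedge v$,\quad $\lambda A\,{\star}(BX^\rho B^t)A^t$\\
$\Herm(n,\C)$ & $\pm AXA^*$,\quad $\pm A\overline XA^*$\\
$\Herm(n,\widetilde\HH)$ & $\pm AXA^*$\\
$\Herm(n,\HH)$ & $\pm AXA^*$,\quad $\pm A(BXB^*)^\sharp A^*$
\end{tabular}

\msk
\Pf The first line is (\ref{rect}). Each of the other maps is a composite of structural transformations. For the converse, suppose first that $g$ has an associative extension. As in the preceding proof, it has the form $AX^\rho cA^*$. Automorphisms of $\HH$ are inner and can be absorbed into $A$, after which $c$ is real. This gives the formulas that involve only $A$.

By Proposition \ref{Ext}, two cases remain. If the subquotient is $\Asym(4,F)$ or $\Herm(2,\HH)$, the extendable automorphisms form a subgroup of index two. The other coset is represented by $\star$, respectively $\sharp$, since these are isometries of determinant $-1$.

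Now let the images be point spaces. Outside $\Asym(n,F)$ they are lines, and $g$ has the first form with $A$ of rank one. In $\Asym(n,F)$, each is contained in some $u\wedge F^n$ or equals some $\Lambda^2U$ with $\dim U=3$.
\begin{itemize}
\item If both are of the first kind, $g$ is a semilinear function of $Xu$ with values in $v\wedge F^n$. This is the second form.
\item If both are of the second kind, we get the first form, since every element of $\mathrm{GL}(\Lambda^2F^3)$ is $\lambda\Lambda^2A$.
\item In the mixed case we get the third form, since $\star$ exchanges $\Lambda^2F^3$ and $e_4\wedge F^3$.\EPf
\end{itemize}

So the conjecture holds as stated for rectangular matrices. In the other cases one must add the scalar factor, allow $v$ to be independent of $u$, and add the maps containing $\star$ or $\sharp$.

\section{Real pairs: isomorphisms and contractions}

From now on $V$ is simple and finite-dimensional over $\R$; complex pairs are included. Let $\g=V^+\oplus\fl\oplus V^-$ be its simple $3$-graded Lie algebra and $G=\Aut(V)$ its structure group. Let $L\subset G$ be the group of real points of the Zariski identity component, and $L_0$ the topological identity component. The corresponding objects for a subquotient $S$ are $\fl_S$ and $L_S$.

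We identify $V^+$ with $V^-$ by a grade-reversing Cartan involution $\tau$. The trace form becomes a scalar product, $\Ker I=I^\perp$, and homotopies are symmetric operators (\cite{BB}, Section 2.4). The group $G$ acts on them by $k\cdot\alpha=k\alpha k^t$. We write $\pi_I$ for the orthogonal projection onto $I$.

\subsection{Stabilizers of inner ideals}

Choose a maximal commutative space $\fa_0$ of symmetric elements of $\fl$, and simple restricted roots $\Delta$ of $\g$ for which the roots of $V^-$ are positive. Exactly one $\delta_0\in\Delta$ is a root of $V^-$. By a {\em subdiagram} we mean a connected subset $\Delta'\subset\Delta$ containing $\delta_0$. Let $I(\Delta')$ be the sum of the root spaces in $V^-$ with support in $\Delta'$.

The conjugacy statement below is a case of the results of \cite{DFGG,DM}. We give a proof because we also need the formula for the nilradical.

\begin{lemma}\label{Par}
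Let $I\ne0$ be an inner ideal, with subquotient $S$.
\begin{description}
\item[(1)] The stabilizer $\fq$ of $I$ in $\fl$ is parabolic, with nilradical $\fn_I=[\Ker I,I]$, and it determines $I$. The ideal $I$ is conjugate under $L_0\cap\mathrm O(V)$ to exactly one $I(\Delta')$.
\item[(2)] The projection $\pi_I$ is a limit of elements of $L_0$.
\item[(3)] The stabilizer of $I$ in $L$ induces on $S$ exactly the group $L_S$.
\end{description}
\end{lemma}

\Pf (1), (2) By invariance of the Killing form, the orthogonal of $\fq$ in $\fl$ is $\fn_I$. Since $I$ is inner, $\fn_I\subset\fq$. As $\fq$ is algebraic, an element of $\fq$ orthogonal to $\fq$ is nilpotent. A subalgebra whose orthogonal is a subalgebra of nilpotent elements is parabolic (\cite{Bo}, VIII, \S10), and that orthogonal is its nilradical.

After conjugation, $\fq$ is the sum of the non-positive eigenspaces in $\fl$ of a dominant $Y\in\fa_0$ with $\delta_0(Y)=0$. The $\fl$-module $V^-$ is irreducible, so its $\fn_I$-invariants form the lowest eigenspace of $Y$, and this space is irreducible under $\fq$. It contains $I$, hence equals $I$. Thus $I=I(\Delta')$, where $\Delta'$ is the component of $\delta_0$ in $\{\delta\mid\delta(Y)=0\}$, and $\pi_I=\lim_{s\to\infty}\exp(-sY)$. Uniqueness holds because distinct standard parabolics are not conjugate.

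(3) Parabolic subgroups are Zariski connected, so the induced group lies in $L_S$. Let $M$ be the Levi subgroup attached to $\Delta'$ in the adjoint group of $\g$. The $3$-graded Lie algebra of $S$ is a simple ideal of the Lie algebra of $M$. The centre of $M$ is a torus, and the simple roots outside $M$ give a Galois-stable basis of its character group. By Hilbert's Theorem 90, $M(\R)\to M_{\rm ad}(\R)$ is onto. Extend an element of $L_S$ by the identity on the other simple factors, and lift it to $M(\R)$. The lift fixes the grading element of $\g$, so it lies in $L$. \EPf

\subsection{Isomorphic homotopes are conjugate}

\begin{thm}\label{Rigid}
For $\alpha,\beta\in\Svar(V^+)$, the triple systems $T_\alpha$ and $T_\beta$ are isomorphic if and only if $\beta\in G\cdot\alpha$.
\end{thm}

\Pf Conjugate homotopies clearly give isomorphic systems. Conversely, let $f:T_\alpha\to T_\beta$ be an isomorphism, and put $I=\im\alpha$, $I'=\im\beta$. We may assume $I\neq0$. Since $\ker\alpha=\{y\mid T_\alpha(V^+,y,V^+)=0\}$, there is a bijection $f^-:I\to I'$ with $f^-\alpha=\beta f$. Then $(f,f^-)$ is an isomorphism of Jordan pairs $(V^+,I)\to(V^+,I')$. By the formula in Lemma \ref{Par}(1),
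\begin{equation}\label{dimn}
\dim\fn_B=\dim\fn_{f^-B}\quad\mbox{for all inner ideals }B\subset I .
\end{equation}
It is enough to show that the induced isomorphism $S_I\to S_{I'}$ comes from an element of $G$, since that element carries $\alpha$ to $\beta$.

We first work over $\C$. If $V$ is absolutely simple, we complexify $f$, and (\ref{dimn}) remains valid. If $V$ is complex, we compose with a conjugation if necessary, so that $f^-$ is $\C$-linear. By Lemma \ref{Par}, after composing with elements of the connected complex structure group, $f^-$ maps $I(\Delta')$ to $I(\Delta'')$ and is induced by an isomorphism $\sigma:\Delta'\to\Delta''$ fixing $\delta_0$.

Suppose that $\sigma$ is not the identity. The tree $\Delta$, rooted at $\delta_0$, then consists of a stem of $m\ge1$ vertices followed by two arms of lengths $a,b\ge1$, and $\sigma$ maps the first vertex of one arm to the first vertex of the other. Let $\Delta_1,\Delta_2$ be the stem together with one of these two vertices. The Levi diagram of the stabilizer of $I(\Delta_i)$ is obtained by deleting $\delta_0$ and the neighbours of $\Delta_i$. The two Levi factors therefore have
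$$\textstyle\binom{m+1}2+\binom{a-1}2+\binom b2\qquad\mbox{and}\qquad\binom{m+1}2+\binom a2+\binom{b-1}2$$
positive roots. By (\ref{dimn}) these numbers agree, so $a=b$. The complex pair is thus $M(p,p;\C)$ or a spin factor of even dimension. These pairs and all their real forms have an automorphism exchanging the arms, namely a (conjugate) transposition or a reflection. After composing $f$ with it, $\sigma$ is the identity.

So $f^-$ is induced by the connected complex structure group, which finishes the proof if $V$ is complex. Otherwise the stabilizers of $I$ and $I'$ are real parabolic subgroups which are conjugate over $\C$. They are then conjugate under $L$ (\cite{BT}), and we may assume $I=I'$. The induced automorphism of $S=S_I$ is now a real point of the identity component, that is, an element of $L_S$. It lifts to $L$ by Lemma \ref{Par}(3). \EPf

\subsection{Contractions}

We say that $\alpha$ {\em contracts} to $\beta$, and write $\alpha\to\beta$, if $\beta$ lies in the closure of $G\cdot\alpha$. The description by faces below follows the pattern of the compactifications of Satake and of De Concini--Procesi (\cite{Sa,DP}).

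\begin{thm}\label{Contr}
Every non-zero orbit contains an element with $\alpha^3=\alpha$. For such $\alpha$, put $I=\im\alpha$ and $S=S_I$.
\begin{description}
\item[(1)] The closure of $G\cdot\alpha$ is the union of the orbits of the restrictions $\pi_B\alpha\pi_B$, where $B\subset I$ runs over the inner ideals on which $\alpha$ is non-degenerate.
\item[(2)] Let $\fa$ be a maximal commutative space of symmetric elements of $\fl_S$ commuting with $\alpha|_I$, and let $\Pi$ be the convex hull of its weights on $I$. In {\rm(1)} it suffices to take $B=0$ and, for each face of $\Pi$, the sum $B$ of the weight spaces belonging to that face.
\end{description}
\end{thm}

\Pf The operator $\gamma=\alpha|_I$ is a symmetric element of the self-adjoint algebraic group $\Aut(S)$. By polar decomposition, $|\gamma|=\exp2Y$ with $Y\in\fl_S$. Acting by $\exp(-Y)$ gives $\gamma^2=1$, that is, $\alpha^3=\alpha$. All restrictions lie in the closure of the orbit, by Lemma \ref{Par}(2).

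For the converse, $k\mapsto\gamma(k^t)^{-1}\gamma$ is an involution of $(L_S)_0$ which commutes with the Cartan involution. Its fixed group $H$ stabilizes $\gamma$. The polar decomposition of reductive symmetric spaces (\cite{FJ}) states that $(L_S)_0=K_S\exp(\fa)H$, where $K_S$ is the subgroup of orthogonal elements. Also, $G$ is the product of the compact group $K=G\cap\mathrm O(V)$ and the identity component of the parabolic stabilizer of $I$. Hence
$$G\cdot\alpha=K\exp(\fa)\cdot\alpha,\qquad \overline{G\cdot\alpha}=K\cdot\overline{\exp(\fa)\cdot\alpha}.$$

Now $\exp(Y)\cdot\alpha=\sum_\mu e^{2\mu(Y)}\alpha_\mu$, where $\alpha_\mu$ is the restriction of $\alpha$ to the weight space of $\mu$ and is non-degenerate there. Along a convergent sequence, each $\mu(Y_j)$ converges or tends to $-\infty$. The weights of the first kind, if there are any, are those of a face of $\Pi$, and their limits are their values at a single $Y\in\fa$. So the limit is zero or conjugate to the restriction belonging to that face. The corresponding $B$ is the top eigenspace in $I$ of an element of $\fa$. It is therefore inner in $S$, and hence in $V$. \EPf

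\section{The exceptional pairs}

There are three real Albert pairs: the split one, the complex one, and $\Herm(3,\OO)$. Likewise there are three bi-Cayley pairs: the split one, the complex one, and $M(1,2;\OO)$. Put $n=5$ in the Albert case and $n=4$ in the bi-Cayley case.

For split or complex $V$, the diagram $\Delta$ is $E_7$ or $E_6$. Its proper subdiagrams give:
\begin{itemize}
\item a chain of point spaces of dimensions $1,\dots,n+1$, said to be of kind $\oP$;
\item a maximal point space of dimension $n$, said to be of kind $\oP'$;
\item a split quadric ideal of dimension $2n$, whose two families of maximal isotropic subspaces are of the kinds $\oP$ and $\oP'$.
\end{itemize}
For $\Herm(3,\OO)$, the diagram $C_3$ gives a line and the quadric ideal $\R^{1,9}$. For $M(1,2;\OO)$, the diagram $A_2$ gives only the quadric ideal $\R^8$.

\begin{thm}\label{Exc}
For the exceptional real pairs, Table 1 lists without repetition the non-zero singular homotopes $T_\alpha$ up to isomorphism, and all proper non-zero contractions among them. Including $0$, their numbers are
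\begin{center}\rm
\begin{tabular}{lccc}
 & split & complex & over $\OO$\\
\hline
Albert & $57$ & $60$ & $23$\\
bi-Cayley & $43$ & $48$ & $10$
\end{tabular}
\end{center}
Table 2 lists the isotopes up to sign. The boundary of the orbit of an isotope is the union of the closures of the orbits given there.
\end{thm}

In Table 1, labels with $\oP$ or $\oP'$ are of type (P), and the others are of type (Q), with $\varphi^2$ scaled to $\pm1$. The words {\em linear} and {\em antilinear} refer to complex $V$ and to $\alpha$ as a map $V^+\to V^-$. We put $E_\pm=\ker(\varphi\mp1)$ and $\omega=b(\varphi\,\cdot,\cdot)$.

\msk\nin{\bf Table 1. Singular homotopes}

\ssk\nin
{\small
\begin{tabular}{llp{4.9cm}p{5.3cm}}
case & label & parameters & contracts to\\
\hline
split, antilinear & $\oP(r,s)$ & signature; $1\le r+s\le n+1$ & $\oP(r',s')$, $r'\le r$, $s'\le s$, $r'+s'<r+s$\\
 & $\oP'(r,s)$ & signature; $r+s=n$ & the same\\
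 & $\oC$ & $\varphi^2=-1$ & $\oP(r,s)$, $r+s<n$; $\oP(n-s,s)$, $s$ even; $\oP'(n-s,s)$, $s$ odd\\
 & $\oC'$ & $\varphi^2=-1$ & as for $\oC$, with parities reversed\\
split & $\oQ(a,b)$ & $E_+$ of signature $(a,b)$; $a+b\le n$ & $\oP(r,s)$, $\oP'(r,s)$, $r\le a$, $s\le b$\\
antilinear & $\oQ(a,b)$ & $\varphi^2=1$, $\omega$ of signature $(2a,2b)$; $a,b\in\frac12\mathbb Z$, $a+b=n$ & the same\\
\hline
linear & $\oP_d$, $\oP'_n$ & rank $d\le n+1$, resp.\ $n$ & the $\oP_e$ of smaller rank\\
 & $\oQ_k$ & $\dim E_+=k$; $0\le k\le n$ & $\oP_d$, $d\le k$; also $\oP'_n$ if $k=n$\\
\hline
$\Herm(3,\OO)$ & $\pm\oP(1,0)$ & & none\\
 & $\pm\oN_k$ & for $\oN_k$: $E_-$ negative definite of dimension $k$; $0\le k\le9$ & $\pm\oP(1,0)$ (same sign) if $k\ge1$\\
$M(1,2;\OO)$ & $\oE_k$ & $\omega$ of signature $(k,8-k)$ & none
\end{tabular}}

\msk
For Table 2 we need the weight polytope of $\fa_0$ on a split or complex $V$. In the Albert case its vertices are the $27$ lines $a_i,b_i,c_{ij}$ of a cubic surface. Its facets are the simplices formed by six skew lines and the cross-polytopes formed by the ten lines meeting a given line. Five skew lines are of kind $\oP'$ if they have two common transversals, and of kind $\oP$ if they have one.

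In the bi-Cayley case the vertices are the even subsets $X\subset\{1,\dots,5\}$. The facets are the simplices formed by the five neighbours of an odd subset, and the cross-polytopes $\{X\ni i\}$ and $\{X\not\ni i\}$. The tetrahedra of kind $\oP'$ are obtained by prescribing the membership of two elements.

The parity of an integer-valued affine function on the vertices is a character of the root lattice of $\g$. So it defines a diagonal homotopy with entries $\pm1$, which we call a {\em sign pattern}. For complex $V$ it is antilinear, because $\tau$ is. The remaining notation of Table 2 is explained in the proof.

\msk\nin{\bf Table 2. Isotopes and their boundaries}

\ssk\nin
{\small
\begin{tabular}{lll}
case & $\alpha$ & boundary\\
\hline
Albert: split, antilinear & all signs $+$ & $\oP(6,0)$, $\oQ(5,0)$\\
 & $-$ on the $a_i$ and $b_i$ & $\oP(0,6)$, $\oP(3,3)$, $\oP(4,2)$, $\oQ(3,2)$, $\oC'$\\
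 & $-$ on the lines skew to $\ell$ & $\oP(1,5)$, $\oP(2,4)$, $\oP(5,1)$, $\oQ(5,0)$, $\oQ(1,4)$, $\oC'$\\
\quad split & $Q(1)$ & $\oQ(1,0)$\\
\quad linear & $Q(1)$ & $\oQ_1$\\
 & $\tau_s$ & $\oP_6$, $\oQ_5$\\
\quad$\Herm(3,\OO)$ & $Q(1)$ & $\oN_9$\\
 & $Q(\mathrm{diag}(1,1,-1))$ & $\oN_9$, $\oN_1$\\
 & $\sigma$ & $\oN_5$\\
\hline
bi-Cayley: split, antilinear & all signs $+$ & $\oP(5,0)$, $\oQ(4,0)$\\
 & $(-1)^{|X\cap\{1\}|}$ & $\oP(4,1)$, $\oP(1,4)$, $\oQ(4,0)$, $\oQ(0,4)$, $\oC'$\\
 & $(-1)^{|X\cap\{1,2\}|}$ & $\oP(3,2)$, $\oP(2,3)$, $\oQ(2,2)$, $\oC'$\\
 & $-(-1)^{|X|/2}$ & $\oP(4,1)$, $\oP(3,2)$, $\oP(0,5)$, $\oQ(3,1)$, $\oC$\\
\quad split & $\alpha_v$, $v$ not null & $\oQ(0,0)$\\
\quad linear & $\alpha_v$, $v$ not null & $\oQ_0$\\
 & $\tau_s$ & $\oP_5$, $\oQ_4$\\
\quad$M(1,2;\OO)$ & $\alpha_v=1$, $v$ timelike & $\oE_8$\\
 & $\alpha_v$, $v$ spacelike & $\oE_8$, $\oE_0$\\
 & $\sigma$ & $\oE_4$
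\end{tabular}}

\msk
\nin{\em Proof of the theorem.} By Theorem \ref{Rigid}, isomorphism classes are $G$-orbits.

\ssk\nin{\bf Step 1: the singular orbits.}
The marked diagrams have no symmetry. So $G=L$, except that in the complex case $G$ is generated by $L$ and a conjugation fixing each $I(\Delta')$. By Lemmas \ref{Fact} and \ref{Par}, we have to classify the maps of Lemma \ref{PQ} under $L_S$. For a point space $L_S$ is the general linear group, and Sylvester's law gives the labels $\oP$ and $\oP'$. For a quadric ideal $L_S$ is the group of proper similitudes.

Let $\varphi^2=1$. By Witt's theorem, $\varphi$ is determined up to isometry by the quadratic space $E_+$, which is a real form of $I$ in the antilinear case. Some reflection commutes with $\varphi$, so proper isometries give the same orbits. Similitudes add only two identifications. In the linear case, the dilation by $i$ turns $\varphi$ into $-\varphi$. In the split case, an anti-isometry replaces the signature $(a,b)$ of $E_+$ by $(n-b,n-a)$. This gives the labels $\oQ$, $\oN$ and $\oE$.

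The value $\varphi^2=-1$ gives something new only in the split and antilinear cases. It makes $I$ a complex quadratic space, respectively a quaternionic skew-Hermitian space, of dimension $n$. Such a space is unique up to isometry, so there are at most two orbits under proper similitudes. Step 2 shows that there are two. Conjugation preserves all the invariants used, and counting the labels gives the stated numbers.

\ssk\nin{\bf Step 2: their contractions.}
We apply Theorem \ref{Contr}(1). The case of point spaces is clear. In a quadric ideal we look for isotropic subspaces $B$ on which $\omega$ is non-degenerate.

If $\varphi^2=1$ and $\varphi$ is $F$-linear, such a $B$ is the graph of an anti-isometry between non-degenerate subspaces of $E_+$ and $E_-$, and $\omega|_B$ is twice the form of the first subspace. If $\varphi^2=1$ and $\varphi$ is antilinear, a subspace $B$ of signature $(r,s)$ is the same as an orthogonal complex structure on a subspace of $E_+$ of signature $(2r,2s)$. When $\dim B=n$, a reflection commuting with $\varphi$ shows that both families occur. This gives the entries for $\oQ$, $\oN$ and $\oE$.

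Now consider a sign pattern on a cross-polytope. Here $\varphi$ exchanges the vectors of a hyperbolic basis that belong to opposite vertices, with the given signs. The product of opposite signs is constant and equals $\varphi^2$. If it is $1$, with $a$ positive and $b$ negative pairs, the orbit is $\oQ(a,b)$. If it is $-1$, the positive vertices form a simplex of kind $\oP$ or $\oP'$, and we call the orbit $\oC$ or $\oC'$ accordingly. Replacing one vertex of a maximal simplex by its opposite changes the kind. So Theorem \ref{Contr}(2) gives the contractions listed for $\oC$ and $\oC'$. They differ, and hence so do the orbits.

\ssk\nin{\bf Step 3: boundaries of the sign patterns.}
Here $\fa=\fa_0$, and we only have to restrict to the facets. The constant patterns are clear.

Take the signs $-$ on the $a_i$ and $b_i$. Up to symmetry, the sets of six skew lines are
$$\{a_1,\dots,a_6\},\qquad\{a_1,a_2,a_3,c_{45},c_{46},c_{56}\},\qquad\{a_1,b_1,c_{23},c_{24},c_{25},c_{26}\}.$$
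Their signatures are $(0,6)$, $(3,3)$ and $(4,2)$. The lines meeting $c_{12}$ form three positive and two negative pairs. Among the lines meeting $a_1$, the positive ones are the $c_{1j}$. These have the two transversals $a_1,b_1$, which gives $\oC'$.

Take the signs $-$ on the lines skew to $\ell$. Any six skew lines can be labelled $a_1,\dots,a_6$ so that $\ell$ is $a_1$, $c_{12}$ or $b_1$. The signatures are then $(1,5)$, $(2,4)$ and $(5,1)$. The lines meeting a line $m$ give $\oQ(5,0)$ if $m=\ell$, and $\oQ(1,4)$ if $m$ meets $\ell$. If $m$ is skew to $\ell$, the five positive lines have the transversals $\ell$ and $m$, which gives $\oC'$.

In the bi-Cayley case, the signatures on the simplices are read off directly. For the first non-constant pattern, the cross-polytopes with $i=1$ have constant sign and the others give $\oC'$. For the second, those with $i=1,2$ give $\oC'$ and the others give $\oQ(2,2)$. For the third, $\{X\not\ni i\}$ gives $\oQ(3,1)$. In $\{X\ni i\}$ the positive vertices $\{i,j\}$ are neighbours of $\{i\}$, which gives $\oC$.

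\ssk\nin{\bf Step 4: the other isotopes.}
The homotopy $\tau_s$ is the $\C$-linear extension of the Cartan involution of the split form. Again $\fa=\fa_0$, and the facets give $\oP_{n+1}$ and $\oQ_n$.

The homotopy $\sigma$ applies to each entry the involutive automorphism of $\OO$ with fixed algebra $\HH$. It also commutes with $\fa_0$. For $\Herm(3,\OO)$ the polytope is a triangle. On each edge $\Herm(2,\OO)$, $\sigma$ has signature $(6,4)$ and is positive on the diagonal null vectors, which gives $\oN_5$. For $M(1,2;\OO)$ the polytope is a segment, with signature $(4,4)$ at both ends.

The map $x\mapsto Q(x)$ is proper and equivariant. So the contractions of $Q(e)$ are the $Q(x)$ with $x\in\overline{Ge}$. If $x$ has rank two, (\ref{quadric}) shows that $\varphi$ equals $q(x)$ on $x$ and $-q(x)$ on $x^\perp$. This is $\oQ(1,0)$ in the split case and $\oQ_1$ in the linear case. In $\Herm(3,\OO)$ it is $\oN_9$ for semidefinite $x$ and $\oN_1$ for indefinite $x$.

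In the bi-Cayley case $V^-$ is a half-spin module. Its symmetric square contains the ten-dimensional vector module once, and $\alpha_v$ denotes the element corresponding to a vector $v$. The Cartan involution of $M(1,2;\OO)$ is, up to a scalar, the only $\mathrm{Spin}(9)$-invariant form, so it is some $\alpha_v$. Its orbit is Zariski dense in the vector module. Hence all $\alpha_v$ are homotopies, invertible if $v$ is not null. For null $v\ne0$, $\alpha_v$ is singular by Theorem \ref{Contr}. Its image is stable under the maximal parabolic of Levi type $D_4$, so it is a quadric ideal. Since $D_4$ fixes $v$, the map $\varphi$ is a scalar. The boundaries are now given by the null vectors in the closure of $Gv$. In the Lorentzian case these form one half-cone for timelike $v$, and both for spacelike $v$.

\ssk\nin{\bf Step 5: Table 2 is complete.}
The isotopes were classified in \cite{Ne81}; we check the count directly. An invertible $\alpha$ induces an involution $\theta$ of $\fl'=[\fl,\fl]$ that carries the module $V^+$ to its dual. By Schur's lemma, $\theta$ determines the orbit of $\alpha$ up to sign. An automorphism of $\fl'$, composed with $\theta$ if necessary, preserves this module. It then comes from $G$, since the module and the Killing form determine $T$. So the isotopes up to sign are bounded in number by the corresponding symmetric pairs in Berger's list \cite{Ber}. Pairs of complex type $\so(7)+\so(3)$ are excluded, because their invariant form on half-spinors is skew. There remain:
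\begin{center}\small
\begin{tabular}{ll}
$\fl'$ & fixed algebra of $\theta$\\
\hline
$\e_{6(6)}$ & $\sP(4)$, $\sP(2,2)$, $\sP(4,\R)$, $\ff_{4(4)}$\\
$\e_6(\C)$ & $\sP(4,\C)$, $\ff_4(\C)$, $\e_6$, $\e_{6(2)}$, $\e_{6(-14)}$\\
$\e_{6(-26)}$ & $\ff_4$, $\ff_{4(-20)}$, $\sP(3,1)$\\
$\so(5,5)$ & $\so(5,4)$, $\so(5,\C)$, $\so(5-j,j)+\so(j,5-j)$ for $j=0,1,2$\\
$\so(10,\C)$ & $\so(9,\C)$, $\so(5,\C)+\so(5,\C)$, $\so(10)$, $\so(8,2)$, $\so(6,4)$, $\so^*(10)$\\
$\so(9,1)$ & $\so(9)$, $\so(8,1)$, $\so(5)+\so(4,1)$
\end{tabular}
\end{center}
Table 2 contains $4,5,3,5,6,3$ isotopes for these six pairs. Their boundaries show that they are pairwise non-conjugate, even up to sign. \EPf

\begin{cor}
Over $\K=\C$, the structure variety of the Albert pair has $16$ orbits and six irreducible components, of dimensions $43,41,38,33,27,17$. That of the bi-Cayley pair has $14$ orbits and five components, of dimensions $26,24,21,16,10$. In each case only two components contain isotopes.
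\end{cor}

\Pf The components are the closures of the maximal linear orbits. By the tables, these are the two isotopes and the $\oQ_k$ with $k=0,2,3,4$ (Albert) or $k=1,2,3$ (bi-Cayley). The isotopes have orbits of dimensions $79-36$ and $79-52$, respectively $46-20$ and $46-36$. The quadric ideals form a variety of dimension $16$, respectively $8$, and over each of them $\oQ_k$ has a fibre of dimension $1+k(2n-k)$. \EPf

\end{document}
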